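# A short proof of the Saksman–Soler i Gibert distance formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saksman and Soler i Gibert showed that the distance from a Hölder or Zygmund function to the space $J_s(\mathrm{bmo})$ is comparable to the critical level above which its large second differences occupy a Carleson set. We prove this from the definitions in three short lemmas, without wavelets, harmonic extensions or hyperbolic geometry. A separate refinement shows that the two quantities are in fact equal.

## 1. Statement and background

Fix $n\ge1$ and $0<s<2$. Write $\Delta_h^2f(x)=f(x+h)-2f(x)+f(x-h)$. The space $\Lambda_s$ consists of the continuous real functions on $\mathbb R^n$ with
$$\|f\|=\|f\|_\infty+\sup_{x,\ 0<|h|<1}|h|^{-s}|\Delta_h^2f(x)|<\infty .$$
The space $\mathrm{bmo}$ consists of the functions in $\mathrm{BMO}$ whose $L^2$ norms on unit cubes are uniformly bounded. Put
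$$J_s(\mathrm{bmo})=(1-\Delta)^{-s/2}\,\mathrm{bmo},\qquad \operatorname{dist}(f)=\inf_{g\in J_s(\mathrm{bmo})}\|f-g\| .$$

Call a measurable set $E\subset\mathbb R^n\times(0,\infty)$ a *Carleson set* if
$$\sup_Q\frac1{|Q|}\int_Q\int_0^{\ell(Q)}1_E(x,y)\,\frac{dy\,dx}{y}<\infty,$$
where $Q$ runs over the dyadic cubes of side $\ell(Q)\le1$. The *critical level* of a function $F$ on the half-space is
$$[F]=\inf\{\varepsilon>0:\ \{|F|>\varepsilon\}\text{ is a Carleson set}\}.$$
For unit vectors $\theta$, define
$$D_\theta f(x,y)=y^{-s}\Delta^2_{y\theta}f(x),\qquad Df=\sup_\theta|D_\theta f|,\qquad Lf=\sum_{j=1}^nD_{e_j}f .$$
Thus $Lf$ is a normalised discrete Laplacian.

**Theorem 1.** *There is $C=C(n,s)$ such that every $f\in\Lambda_s$ satisfies*
$$[Df]\le\operatorname{dist}(f)\le C\,[Lf]\le Cn\,[Df].$$

**Theorem 2.** *In fact $\operatorname{dist}(f)=[Df]$ for every $f\in\Lambda_s$.*

**Previous results.** For $0<s\le1$, the comparison $\operatorname{dist}(f)\simeq[Df]$ is the main theorem of Saksman and Soler i Gibert [SS, Theorem 1]. Nicolau and Soler i Gibert [NS] had treated $n=s=1$. The proof in [SS] first obtains a wavelet version from the wavelet characterisations of both spaces. It then uses eleven lemmas to compare hyperbolic neighbourhoods of the level sets of wavelet coefficients, second differences and derivatives of the Poisson integral.

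Dai, Saksman, Yang, Yuan and Zhang [D1, D2] extended the comparison to all $s>0$, to higher differences, to fractional heat semigroups and to many other subspaces. They also work through wavelets. The recent preprints [A, B] concern related distance and closure problems. I have not had access to their full texts, so the comparisons made here do not cover them.

**What is new.** The main contribution is the proof of Theorem 1 in Sections 2–4. We use a reproducing formula whose coefficient at $(x,y)$ is the second difference $Lf(x,y)$ itself. Cutting this formula along a level set gives the approximant, so level sets never have to be enlarged or transferred. The only non-elementary inputs are Plancherel's theorem and the John–Nirenberg inequality. No characterisation of either space is assumed.

To my knowledge, the bound by $[Lf]$ alone and the equality in Theorem 2 are also new. Section 5 proves Theorem 2, and Section 6 recovers the two companion formulas of [SS]. Neither section is needed for Theorem 1.

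**Sources of the ideas.** Cutting a reproducing formula along a level set is P. Jones's method for the Bloch space, published in [GZ]. Our formula is of Calderón's type [Cal]. Dividing by the symbol of a difference operator is a standard device, also used in [SS, Lemma 8]. Lemma 1 is a cruder substitute for [SS, Lemmas 1 and 2]. Lemma 2 is a directional form of the easy half of Strichartz's theorem [Str], proved by the Fefferman–Stein splitting [FS]. Lemma 3(b) is the classical balayage argument; see [Car].

## 2. Conventions

We write $\hat k(\xi)=\int k(x)e^{-ix\cdot\xi}dx$ and $k_t=t^{-n}k(\cdot/t)$. Fix a real even Schwartz function $\eta$ with $\hat\eta=1$ on $|\xi|\le1$ and $\hat\eta=0$ on $|\xi|\ge2$.

Let $d\mu=1_{\{y<1\}}\,dx\,dy/y$. For a ball $B=B(x_0,r)$, let $\widehat B=B\times(0,r)$. A set $E$ is Carleson exactly when $\mu(E\cap\widehat B)=O(r^n)$ uniformly over all balls. To see this, cover $B$ by dyadic cubes whose side is the least power of two that is at least $\min(r,1)$.

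Subsets and finite unions of Carleson sets are Carleson. Hence $[F]$ is monotone in $|F|$, and
$$[F_1+F_2]\le[F_1]+[F_2],\qquad [F]\le\sup_{y<1}|F|. \tag{1}$$
By Chebyshev's inequality,
$$\int_{\widehat B}|F|^2\,d\mu=O(r^n)\quad\Longrightarrow\quad[F]=0. \tag{2}$$

The operator $(1-\Delta)^{-s/2}$ is convolution with the probability density
$$G(x)=\frac1{\Gamma(s/2)}\int_0^\infty e^{-u}u^{s/2}(4\pi u)^{-n/2}e^{-|x|^2/4u}\,\frac{du}u ,$$
as one sees by taking Fourier transforms. So $J_s(\mathrm{bmo})=G*\mathrm{bmo}$. Differentiating twice and dropping $e^{-u}$ gives
$$|\nabla^2G(x)|\lesssim\int_0^\infty u^{(s-n-2)/2}e^{-|x|^2/8u}\,\frac{du}u\lesssim|x|^{s-n-2}. \tag{3}$$

## 3. The lower bound

**Lemma 1.** *If $f\in\Lambda_s$, $h\neq0$, $0<\delta\le1$ and $|x-x'|+|h-h'|\le\delta|h|$, then*
$$|\Delta_h^2f(x)-\Delta_{h'}^2f(x')|\le C\delta^{s/2}|h|^s\|f\| .$$

*Proof.* Let $\|f\|=1$, so that $|\Delta_w^2f|\le4|w|^s$ for all $w$. Every even $k\in L^1$ satisfies
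$$k*f(x)-f(x)\int k=\frac12\int k(w)\,\Delta_w^2f(x)\,dw. \tag{4}$$
Put $v=\eta_t*f$. Taking $k=\eta_t$ and $k=\partial_i\partial_j\eta_t$ in (4) gives $\|f-v\|_\infty\lesssim t^s$ and $\|\nabla^2v\|_\infty\lesssim t^{s-2}$. The gradient of $\Delta_h^2v(x)$ in $(x,h)$ is $O(|h|\,\|\nabla^2v\|_\infty)$. So the quantity to be estimated is $O(t^s+\delta|h|^2t^{s-2})$. Choose $t=\delta^{1/2}|h|$. ∎

**Lemma 2.** *If $g=G*b$ with $b\in\mathrm{bmo}$, then for every unit vector $\theta$ and every ball $B=B(x_0,r)$,*
$$\int_0^r\!\!\int_B|D_\theta g|^2\,\frac{dx\,dy}y\le C\|b\|_{\mathrm{BMO}}^2\,r^n .$$
*In particular, $[D_\theta g]=0$ by (2).*

*Proof.* Second differences annihilate constants. So we may assume that $b$ has mean zero on $3B$, and that $\|b\|_{\mathrm{BMO}}=1$. Put $b_1=b1_{3B}$ and $b_2=b-b_1$.

The map $b_1\mapsto D_\theta(G*b_1)(\cdot,y)$ has a Fourier multiplier of modulus at most $u^{-s}\min(4,u^2)$, where $u=y|\xi|$. This function lies in $L^2(du/u)$ because $0<s<2$. By Plancherel's theorem,
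$$\int_0^\infty\!\!\int_{\mathbb R^n}|D_\theta(G*b_1)|^2\,\frac{dx\,dy}y\lesssim\|b_1\|_2^2\lesssim r^n .$$

The mean of $|b|$ on $2^j\cdot3B$ is $O(j)$ for $j\geq1$. Hence, for $(x,y)\in\widehat B$, estimate (3) gives
$$|D_\theta(G*b_2)(x,y)|\lesssim y^{2-s}\int_{|z-x_0|\ge3r}\frac{|b(z)|\,dz}{|z-x_0|^{n+2-s}}\lesssim y^{2-s}\sum_{j\ge1}j\,(2^jr)^{s-2}\lesssim\Big(\frac yr\Big)^{2-s}.$$
The square of the right side has integral $O(r^n)$ over $\widehat B$ against $dx\,dy/y$. ∎

**Proof that $[Df]\le\operatorname{dist}(f)$.** Let $g\in J_s(\mathrm{bmo})$, and let $\Theta$ be a finite $\delta$-dense subset of the unit sphere. By Lemma 1, for $y<1$ we have
$$Df\le\max_{\theta\in\Theta}|D_\theta f|+C\delta^{s/2}\|f\|\le\|f-g\|+\sum_{\theta\in\Theta}|D_\theta g|+C\delta^{s/2}\|f\| .$$
By (1) and Lemma 2, $[Df]\le\|f-g\|+C\delta^{s/2}\|f\|$. Let $\delta\to0$. ∎

## 4. The upper bound

The symbol $m(\xi)=\sum_j(2\cos\xi_j-2)$ of the discrete Laplacian has no zeros in $0<|\xi|<2\pi$. Therefore
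$$\hat\phi(\xi)=-\frac{\xi\cdot\nabla\hat\eta(\xi)}{m(\xi)} \tag{5}$$
defines a real even Schwartz function $\phi$, with $\hat\phi$ supported in $1\le|\xi|\le2$. For a bounded measurable function $a$ on the half-space, set
$$Ta(x)=\int t^s\phi_t(x-z)\,a(z,t)\,d\mu(z,t).$$
Equation (5) says that $-t\,\partial_t\eta_t=\sum_j\Delta^2_{te_j}\phi_t$. Convolve this with $f$, move the differences onto $f$, and integrate against $dt/t$ over $(0,1)$. Since $\eta_t*f\to f$ pointwise as $t\to0$, we obtain
$$f=\eta*f+T(Lf). \tag{6}$$
Here $\eta*f\in J_s(\mathrm{bmo})$, because $\big((1-\Delta)^{s/2}\eta\big)*f$ is bounded.

**Lemma 3.** *Let $a$ be bounded and measurable.*

*(a) $Ta\in\Lambda_s$ and $\|Ta\|\le C\|a\|_\infty$.*

*(b) If $a$ vanishes outside a Carleson set $E$, then $Ta\in J_s(\mathrm{bmo})$.*

*Proof.* (a) The function $Ta$ is continuous and is bounded by $s^{-1}\|\phi\|_1\|a\|_\infty$. Since $\|\Delta_h^2\phi_t\|_1\lesssim\min(1,|h|^2/t^2)$,
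$$|\Delta_h^2Ta|\lesssim\|a\|_\infty\int_0^\infty t^s\min(1,|h|^2/t^2)\,\frac{dt}t\lesssim\|a\|_\infty|h|^s .$$

(b) Here constants may depend on $a$ and $E$. For $0<t<1$, put $K^t=t^s(1-\Delta)^{s/2}\phi_t$. Then
$$\widehat{K^t}(\xi/t)=(t^2+|\xi|^2)^{s/2}\hat\phi(\xi).$$
These functions form a bounded family in the Schwartz class, because $\hat\phi$ is supported in an annulus. Hence $|K^t(x)|+t|\nabla K^t(x)|\lesssim t\,(t+|x|)^{-n-1}$. In particular,
$$\|K^t\|_1\lesssim1,\qquad |K^t(x)|+|\nabla K^t(x)|\lesssim(t+|x|)^{-n-1}.$$

Define
$$b(x)=\int_E K^t(x-z)\,a(z,t)\,d\mu(z,t).$$
Given $B=B(x_0,r)$, put $\tau=t+|z-x_0|$. The Carleson condition gives $\mu(E\cap\{\tau<\lambda\})\lesssim\lambda^n$ for all $\lambda>0$. Write $b=b_1+b_2$, integrating over $\tau<2r$ and $\tau\ge2r$ respectively. Then $\|b_1\|_1\lesssim r^n$. If $x\in B$ and $\tau\ge2r$, then $t+|x-z|\ge\tau/2$. So on $B$,
$$|b_2|+|\nabla b_2|\lesssim\int_{E\cap\{\tau\ge2r\}}\tau^{-n-1}d\mu\lesssim\sum_{j\ge1}(2^jr)^{-1}=\frac1r .$$
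It follows that $\int_B|b-b_2(x_0)|\lesssim r^n$.

For $r=1$, the same estimates give $\int_B|b|\lesssim1$, even with absolute values inside the integral defining $b$. Thus that integral converges absolutely almost everywhere, and Fubini's theorem gives $G*b=Ta$. By the John–Nirenberg inequality [JN], bounded mean oscillation in $L^1$ implies bounded mean oscillation in $L^2$. Hence $b\in\mathrm{bmo}$. ∎

**Proof that $\operatorname{dist}(f)\le C[Lf]$.** Let $\varepsilon>[Lf]$, so that $E=\{|Lf|>\varepsilon\}$ is Carleson. Put
$$g=\eta*f+T(1_E\,Lf).$$
By Lemma 3(b), $g\in J_s(\mathrm{bmo})$. By (6) and Lemma 3(a),
$$\|f-g\|=\|T(1_{E^c}Lf)\|\le C\varepsilon .$$
Finally, $|Lf|\le nDf$ gives $[Lf]\le n[Df]$. **This completes the proof of Theorem 1.** ∎

## 5. A refinement: the constant is one

To prove Theorem 2, we replace the sharp cutoff by a slowly varying one. For exact distance formulas to "little-o" subspaces, compare Perfekt [P].

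Let $\rho$ be the hyperbolic distance on the half-space, with length element $(dx^2+dy^2)^{1/2}/y$. It is invariant under dilations and horizontal translations. A path made of one vertical and one horizontal segment shows that
$$\rho\big((z,t),(0,1)\big)\le|\log t|+\frac{|z|}{\max(1,t)}. \tag{7}$$

Assume $\|f\|=1$. Fix $\varepsilon>\varepsilon'>[Df]$ and $R\ge1$, and define
$$Z=\{Df>\varepsilon\}\cup\{y\ge1\},\qquad \chi=\min\big(1,\rho(\cdot,Z)/R\big),\qquad g=\eta*f+T\big((1-\chi)Lf\big).$$

**Step 1: $g\in J_s(\mathrm{bmo})$.** By Lemma 3(b), it suffices to show that $\{\chi<1\}$ is Carleson. This fact is also in [SS, Lemma 6]; we include a proof.

By invariance, there is $A=A(R)\ge1$ such that $\rho((x,y),(z,t))<R$ implies $|x-z|\le Ay$ and $y/A\le t\le Ay$. The set $\{y\ge1/(2A)\}$ is Carleson, so we need only treat $N=\{\chi<1,\ y<1/(2A)\}$.

Let $p=(x,y)\in N$. It lies within distance $R$ of some $(z,t)\in Z$. Since $t<1/2$, we have $|D_\theta f(z,t)|>\varepsilon$ for some $\theta$. Fix $\delta<1/2$ so small that $(1+\delta)^{-s}(\varepsilon-C\delta^{s/2})>\varepsilon'$, with $C$ as in Lemma 1. By that lemma, the Carleson set $E=\{Df>\varepsilon'\}$ contains every $(z',t')$ with $|z'-z|+|t'-t|\le\delta t$. These points lie in
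$$\Omega_p=B(x,2Ay)\times\big(y/(2A),\,2Ay\big).$$
Hence $\mu(E\cap\Omega_p)\ge cy^n$, with $c>0$ independent of $p$.

For each fixed point $q$ we have $\int1_{\Omega_p}(q)\,y^{-n}d\mu(p)\le C_A$. Also $\Omega_p\subset\widehat{3AB}$ whenever $p\in\widehat B$. By Fubini's theorem,
$$c\,\mu(N\cap\widehat B)\le\int_{\widehat B}y^{-n}\mu(E\cap\Omega_p)\,d\mu(p)\le C_A\,\mu\big(E\cap\widehat{3AB}\big)=O(r^n).$$

**Step 2: $\|f-g\|\le\varepsilon+C/R$, with $C=C(n,s)$.** By (6), $f-g=T(\chi Lf)$. For $y<1$ we have $\chi(x,y)\le R^{-1}\log(1/y)$. Therefore
$$\|f-g\|_\infty\lesssim\frac1R\int_0^1t^s\log(1/t)\,\frac{dt}t\lesssim\frac1R .$$

Now fix $\theta$ and $p=(x,y)$ with $y<1$. Using (6) again,
$$D_\theta(f-g)(p)=\chi(p)D_\theta f(p)-\chi(p)D_\theta(\eta*f)(p)+D_\theta T\big((\chi-\chi(p))Lf\big)(p).$$
The first term has modulus at most $\varepsilon$, since $\chi=0$ on $Z$. The second is $O(R^{-1}y^{2-s}\log(1/y))=O(1/R)$.

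For the third, use $|\chi-\chi(p)|\le\rho(\cdot,p)/R$, and translate and dilate $p$ to $(0,1)$. The term is then at most a constant times
$$\frac1R\int_0^\infty\!\!\int_{\mathbb R^n}t^s\,|\Delta_\theta^2\phi_t(z)|\,\rho\big((z,t),(0,1)\big)\,\frac{dz\,dt}t
\lesssim\frac1R\int_0^\infty t^s\min(1,t^{-2})(1+|\log t|)\,\frac{dt}t\lesssim\frac1R .$$
The first inequality follows from (7). For $t\le1$, estimate the three terms of $\Delta^2_\theta\phi_t$ separately. For $t\ge1$, use $|\Delta_\theta^2\phi_t(z)|\lesssim t^{-n-2}(1+|z|/t)^{-n-2}$.

Letting $R\to\infty$ and then $\varepsilon\downarrow[Df]$ gives $\operatorname{dist}(f)\le[Df]$. Together with Section 3, this proves Theorem 2. ∎

## 6. The companion formulas

**The Poisson formula** [SS, Theorem 4]. Let $P_y$ be the Poisson kernel and $Uf(x,y)=y^{2-s}\partial_y^2(P_y*f)(x)$. Then $\operatorname{dist}(f)\simeq[Uf]$.

*Proof.* We have $Uf=y^{-s}k_y*f$, where $k=-\Delta P_1$. This kernel is even, with $|k(w)|\lesssim(1+|w|)^{-n-3}$ and $\hat k(\xi)=|\xi|^2e^{-|\xi|}$. By (4),
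$$Uf(x,y)=\frac12\int k(w)\,|w|^s\,D_{w/|w|}f(x,|w|y)\,dw, \tag{8}$$
so $|Uf|\lesssim\|f\|$.

Replace $m$ by $\hat k$ in (5). Then (6) becomes $f=\eta*f+T(Uf)$, and Section 4 gives $\operatorname{dist}(f)\lesssim[Uf]$ without further change.

Conversely, let $g\in J_s(\mathrm{bmo})$ with $\|f-g\|<\infty$. Use Lemma 2 at heights below $r$, and $|D_\theta g|\le4\|g\|$ above. For every $\lambda>0$ this gives
$$\int_{\widehat B}|D_\theta g(x,\lambda y)|^2d\mu\le\int_0^{\lambda r}\!\!\int_B|D_\theta g|^2\,\frac{dx\,dy}y\le C_g(1+\log^+\lambda)\,r^n .$$
By (8), Minkowski's inequality and (2), $[Ug]=0$. Hence $[Uf]\le[U(f-g)]\lesssim\|f-g\|$. ∎

**The wavelet formula** [SS, Theorem 3]. This part of [SS] was already short, and we recall its argument only for completeness. Let $0<s\le1$, and take compactly supported orthonormal wavelets of regularity greater than $s$. Let $d_Q(f)$ be the scaling coefficients at unit scale and $c_{l,Q}(f)$ the wavelet coefficients. On $Q\times(\ell(Q)/2,\ell(Q)]$, put $Wf=\ell(Q)^{-n/2-s}\max_l|c_{l,Q}(f)|$.

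The classical characterisations [LM, FJ, T] state that $\|f\|\simeq\sup_Q|d_Q(f)|+\|Wf\|_\infty$, and that $g\in\Lambda_s$ lies in $J_s(\mathrm{bmo})$ exactly when $\int_{\widehat B}|Wg|^2d\mu=O(r^n)$. By (1) and (2), $[Wf]\lesssim\operatorname{dist}(f)$. For $\varepsilon>[Wf]$, keep the scaling terms of $f$ and the wavelet terms of the cubes where $Wf>\varepsilon$. Their sum $g$ lies in $J_s(\mathrm{bmo})$, and $\|f-g\|\lesssim\varepsilon$. Thus $\operatorname{dist}(f)\simeq[Wf]$.
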